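\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Amplified initial conditions select a single trajectory of the Kuramoto--Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiplying one initial condition of the periodic Kuramoto--Sivashinsky equation by a growing factor $\eta$ has been seen numerically to produce a layered family of attractors, which depends on both $\eta$ and the initial shape. We determine what this procedure does for large $\eta$, at every viscosity and domain length. There is a single odd solution $V$, which comes down from infinity as a sawtooth at time zero, such that for every generic shape the amplified solution equals $V$ after a Galilean boost, a translation and a delay. On compact intervals of positive times the error is $O(\eta^{-2}\log^p\eta)$, and the boost, translation and delay are explicit. Unless $V$ lies on a basin boundary, amplification therefore reaches at most one attractor modulo symmetry. When that attractor is a traveling wave and the mean is nonzero, the inverse law between period and initial energy is exact.
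\end{abstract}

\section{Introduction}

A dissipative system eventually forgets how large its initial state was. Whether it also forgets the shape of that state is a finer question. When several attractors coexist, the answer decides which of them is observed.

We study this question for the Kuramoto--Sivashinsky equation (KSE) \cite{KT,Siv},
\begin{equation}\label{ks}
u_t+u_{xx}+\nu u_{xxxx}+uu_x=0,\qquad u(x+L,t)=u(x,t).
\end{equation}
The KSE conserves the spatial mean. It is invariant under translations, Galilean boosts and the reflection $u(x)\mapsto-u(-x)$ \cite{CDS}, and it has long been known to have coexisting stable states \cite{KNS}.

Barone \cite{Bar} integrated \eqref{ks} from the states $\eta U_0$, with one random shape $U_0$ and increasing $\eta$. The runs settled on distinct attractors arranged in layers. In the periodic regime the period was inversely proportional to the initial energy $\varepsilon_0=\|\eta U_0\|$, where $\|\cdot\|$ is the $L^2$ norm. The outcome also changed with the shape, and the layering was conjectured to come from translational symmetry.

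The rigorous theory of large data consists of bounds and inviscid approximations. Giacomelli and Otto \cite{GO} showed that at large scales solutions behave like entropy solutions of the Burgers equation. Li, Ke, Qiu and Zhang \cite{LKQZ} recently gave a quantitative comparison with the Hopf--Lax formula over the advective time scale. Ingimarson, Kukavica and Xu \cite[Theorem 2.1]{IKX} proved that, for $\nu=1$, every smooth mean-zero solution satisfies
\begin{equation}\label{ikx}
\|u(t)\|\le CL^{5/6}+CL^{3/2}/t\qquad(t>0)
\end{equation}
with a universal constant. These results do not identify the state at times of order one, when the amplitude has dropped from $\eta$ to $O(1)$ and the instability takes over. For the viscous Burgers equation that state can be read from the Hopf--Cole transformation \cite{Hopf}. The KSE has no such transformation and no maximum principle.

Here we prove that this state has a limit as $\eta\to\infty$, that the limit is independent of the shape, and that its first correction is a delay and a translation. To our knowledge, even the existence of the limit is new. The proof is analytic and uses no simulation.

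\section{Layers and loss of memory}

Let $U_0$ be smooth and periodic with mean $m$, and let $u_\eta$ be the solution starting from $\eta U_0$. Galilean invariance gives
\begin{equation}\label{gal}
u_\eta(x,t)=\eta m+v_\eta(x-\eta mt,t),\qquad \|u_\eta(t)\|^2=L\eta^2m^2+\|v_\eta(t)\|^2,
\end{equation}
where $v_\eta$ is the mean-zero solution starting from $\eta(U_0-m)$. This classical identity explains why layers exist: they are labeled by the conserved mean $\eta m$. It leaves open the dynamics selected within a layer, that is, the dependence of $v_\eta$ on $\eta$ and $U_0$.

Let $\Phi$ be a primitive of $U_0-m$. We call $U_0$ \emph{generic} if $\Phi$ attains its minimum at a single point $x_*$ of the circle and $U_0'(x_*)>0$.

This condition is open. It also holds after adding $A\cos(2\pi x/L)+A'\sin(2\pi x/L)$ to any $\Phi$, for almost every $(A,A')$. Indeed, the minimum value is concave in $(A,A')$, and the minimizer is unique wherever that value is differentiable. Degenerate critical points occur only for $(A,A')$ on one smooth curve. In particular, the trigonometric interpolant of the random grid data of \cite{Bar} is almost surely generic.

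For generic $U_0$, write
\[
U_0(x_*+y)=m+U_0'(x_*)\bigl(y+q_2y^2+q_3y^3+q_4y^4+O(y^5)\bigr),
\]
and define a delay and a displacement by
\begin{equation}\label{delay}
\tau=\frac1{\eta U_0'(x_*)},\qquad \xi=\tau\bigl[2q_2+\nu(8q_4-10q_2q_3+4q_2^3)\bigr].
\end{equation}

\begin{theorem}\label{main}
For every $L,\nu>0$ there are constants $p,\Gamma>0$ and a smooth odd solution $V$ of \eqref{ks}, defined for $t>0$, with the following properties.
\begin{enumerate}
\item[(a)] $tV(x,t)\to x$ in $L^2(-L/2,L/2)$ as $t\to0$.
\item[(b)] For every generic $U_0$, every $t_0>0$ and every $k\ge0$ there is $C$ such that, for all large $\eta$ and all $t\ge t_0$,
\begin{equation}\label{est}
\bigl\|v_\eta(\cdot+x_*+\xi,t)-V(\cdot,t+\tau)\bigr\|_{H^k}\le Ce^{\Gamma t}\,\frac{(\log\eta)^p}{\eta^2}.
\end{equation}
\end{enumerate}
\end{theorem}

Property (b) determines $V$. To this accuracy the flow remembers only the mean of $U_0$, the point $x_*$, and four derivatives at that point.

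Uniqueness of the minimizer cannot be dropped. For $U_0=\cos(2\pi nx/L)$ with $n\ge2$, the theorem applies with period $L/n$. The limit is then a sawtooth with $n$ teeth, which differs from $V$.

The proof follows the two parts of a sawtooth. Section~\ref{shock} shows that its shock is stable under perturbations of any size. Section~\ref{ramp} shows that a smooth ramp spreads from $x_*$ and erases the rest of the data, with exponentially small error. Section~\ref{conv} combines the two.

Until the end of Section~\ref{conv} we rescale to $\nu=1$ and write $\ell=L/2$. Formula \eqref{delay} is consistent with this rescaling. The constants $c,C>0$ may depend on $L$ and $U_0$, but never on $\eta$ or on time.

\section{The shock and its stability}\label{shock}

A stationary shock of $u_t+uu_x+u_{xxxx}=0$ solves $\phi'''=(1-\phi^2)/2$. Its existence is due to Kopell and Howard \cite{KH}, and its linear stability in a weighted norm to Engelberg \cite{Eng}. We need an unweighted inequality, which we prove together with the construction of $\phi$.

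\begin{lemma}\label{coer}
There is an odd solution $\phi$ such that $\phi+1$ and all its derivatives are $O(e^{-x/2})$ as $x\to+\infty$, and such that, whenever $w''\in L^2(\mathbb R)$,
\[
\int\Bigl(w''^2+\tfrac12\phi'w^2\Bigr)+\Bigl(\int\phi'w\Bigr)^2\ge c\bigl(\|w''\|^2+w(0)^2+w'(0)^2\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two series.} Put $\phi=\psi-1$ for $x\ge0$. The odd extension is a solution if
\[
\psi'''=\psi-\psi^2/2,\qquad\psi(0)=1,\qquad\psi''(0)=0.
\]
We also construct a solution of $D^{(5)}=2\psi'D'+\psi''D$ with $D(\infty)=1$.

Let $j=e^{2\pi i/3}$, $z=\rho e^{i\vartheta}e^{jx}$ and $s_{kl}=kj+l\bar j$. We seek real series
\[
\psi=\sum c_{kl}z^k\bar z^l,\qquad D=\sum d_{kl}z^k\bar z^l,
\]
with $c_{00}=0$ and $c_{10}=c_{01}=d_{00}=1$. The equations become
\begin{align*}
(s_{kl}^3-1)c_{kl}&=-\tfrac12\sum c_{k'l'}\,c_{k-k',l-l'},\\
s_{kl}^5\,d_{kl}&=\sum(s_{kl}^2-s_{k'l'}^2)\,d_{k'l'}\,c_{k-k',l-l'}.
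\end{align*}
They give
\begin{gather*}
c_{20}=-\tfrac1{14},\quad c_{11}=\tfrac12,\quad c_{30}=\tfrac1{364},\quad c_{21}=\tfrac{3+9\sqrt3i}{196},\quad c_{22}=\tfrac1{56},\\
d_{10}=1,\quad d_{20}=\tfrac{19}{224},\quad d_{11}=-\tfrac72,\quad d_{30}=-\tfrac{17}{33696},\quad d_{21}=\tfrac{3618+4001\sqrt3i}{14112},\\
d_{22}=-\tfrac1{32}\bigl(\tfrac1{14}+\tfrac{27}{98}-\tfrac{57}{784}-\tfrac{21}4-\tfrac{17919}{14112}\bigr)=0.1951\ldots
\end{gather*}

Measure a series $f$ by the submultiplicative norm $\sum|f_{kl}|\,0.52^{k+l}$. The parts of each degree obey the following upper bounds.
\begin{center}
\begin{tabular}{c|cccc}
degree&1&2&3&$\ge4$\\\hline
$\psi$&1.04&0.174&0.024&0.005\\
$\psi'$&1.04&0.213&0.042&0.011\\
$\psi''$&1.04&0.290&0.076&0.026\\
$D$&1.04&0.993&0.156&0.04\\
$D'$&1.04&1.039&0.271&0.09
\end{tabular}
\end{center}
The first three columns are direct evaluations. We prove the last by induction on partial sums, first for $\psi$ and then for $D$.

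The table bounds the part of degree $\ge4$ of $\psi^2$ by $2(1.04)(0.029)+0.203^2<0.102$. For $2\psi'D'+\psi''D$ the corresponding bound is
\begin{multline*}
2\bigl[1.04(0.361)+0.213(1.4)+0.053(2.44)\bigr]\\
+1.04(0.196)+0.29(1.189)+0.076(2.229)+0.026(3.229)<2.41.
\end{multline*}
Every monomial of degree $\ge4$ other than $|z|^4$ has $|s_{kl}|^2=k^2-kl+l^2\ge7$. By the recursions, these monomials contribute at most
\[
0.003,\quad0.008,\quad0.0205,\quad0.019,\quad0.05
\]
to the five rows. The monomial $|z|^4$ adds at most $0.0014$, $0.0027$, $0.0053$, $0.015$ and $0.029$. This closes the induction. The same bounds give convergence of $\psi'''$ and $D^{(5)}$, so both equations hold for $x\ge0$ whenever $\rho\le0.52$.

\emph{Step 2: boundary conditions and signs.} Consider the rectangle $0.46\le\rho\le0.52$, $18^\circ\le\vartheta\le27^\circ$. With an error of at most $0.029$,
\[
\psi(0)\approx2\rho\cos\vartheta+\rho^2(\tfrac12-\tfrac17\cos2\vartheta).
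\]
The right side is below $0.964$ for $\rho=0.46$ and above $1.030$ for $\rho=0.52$. With an error of at most $0.026$,
\begin{multline*}
\psi''(0)\approx2\rho\cos(\vartheta+240^\circ)+\rho^2\bigl(\tfrac12-\tfrac47\cos(2\vartheta+240^\circ)\bigr)\\
+\rho^3\bigl(\tfrac{45\cos\vartheta-9\sqrt3\sin\vartheta}{98}+\tfrac9{182}\cos(3\vartheta+240^\circ)\bigr).
\end{multline*}
The right side is below $-0.035$ for $\vartheta=18^\circ$ and above $0.044$ for $\vartheta=27^\circ$. The Poincar\'e--Miranda theorem gives a point of the rectangle where $\psi(0)=1$ and $\psi''(0)=0$. Fix such a point.

Since $2s_{21}d_{21}=-1.6196\ldots-1.0291\ldots i$, bounding each coefficient over the range of $\vartheta$ gives
\[
D'(0)\le\rho(-1.486+3.191\rho-0.97\rho^2-0.39\rho^3)+0.05<-0.01.
\]
For $x\ge0$ we have
\[
D\ge0.96+2|z|\cos\arg z-3.67|z|^2-1.11|z|^3,\qquad \arg z=\vartheta+\sqrt3\log(\rho/|z|).
\]
Here $\arg z<54^\circ$ if $|z|\ge0.4$, and $\arg z<93^\circ$ if $|z|\ge0.27$. In each of the three ranges $|z|\ge0.4$, $0.27\le|z|\le0.4$ and $|z|\le0.27$, it follows that $D>0.1$.

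\emph{Step 3: completing the square.} The function $DD''''-D'D'''+\frac12D''^2-\psi'D^2$ has zero derivative and vanishes at infinity, so it is zero. Set $A_0=-D'''/(2D)$, $A_1=D''/(2D)$ and $A_2=-D'/D$. Expanding both sides shows that
\[
w''^2+\tfrac12\psi'w^2=g^2-\bigl(A_0w^2+2A_1ww'+A_2w'^2\bigr)',\qquad g=w''+A_2w'+A_1w.
\]
If $w(0)=0$, the integral over $x>0$ equals $\|g\|^2+A_2(0)w'(0)^2$, and $A_2(0)>0$. The $A_i$ decay exponentially. Gronwall's lemma therefore gives $|w'(x)|\le C(|w'(0)|+\sqrt x\,\|g\|)$, and then $\|w''\|\le C(|w'(0)|+\|g\|)$.

The same holds on $x<0$. Thus $Q(w)=\int(w''^2+\frac12\phi'w^2)$ controls $\|w''\|^2+w'(0)^2$ when $w(0)=0$. For general $w$, put $I=\int\phi'w$ and use $\int\phi'=-2$:
\[
Q(w)+I^2=Q(w-w(0))+w(0)^2+w(0)I+I^2\ge Q(w-w(0))+\tfrac34w(0)^2.\qedhere
\]
\end{proof}

We now place the shock in a sawtooth. With $y=x-\ell\in[-\ell,\ell]$, set
\[
\delta=(t/\ell)^{1/3},\qquad S=\delta^{-3}\phi(y/\delta),\qquad P=y/t+S.
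\]
To make $P$ smooth and periodic, multiply the tail $S+\delta^{-3}\operatorname{sgn}y$ by a fixed even cutoff, equal to $1$ for $|y|\le\ell/2$ and to $0$ near $|y|=\ell$. Then $P$ is odd and $|P|\le C/t$. For $|x|\le\ell$ it differs from $x/t$ by at most $Ct^{-1}e^{-(\ell-|x|)/(2\delta)}$. Apart from cutoff errors, its residual $\mathcal R$ in \eqref{ks} is $\frac2{3t}yS_y+S_{yy}$. Hence
\[
|\mathcal R|\le Ct^{-2}e^{-|y|/(3\delta)}.
\]

The next lemma compares a solution with a moving background. This device was used for the KSE in \cite{Good,CEES} and for viscous shocks in \cite{KV,BBHY}.

\begin{lemma}\label{contr}
Let $B$ be either $P$, or a mean-zero solution with $\|B-P\|\le Ct^{-17/30}$. Let $u$ be any mean-zero solution, and define
\[
w=u(\cdot+X(t),t)-B,\qquad\dot X=-4\delta^3\int P_xw.
\]
For $t$ below a threshold independent of $u$,
\begin{equation}\label{con}
\frac d{dt}\|w\|^2\le-c\|w_{xx}\|^2+Ct^{-7/3}\mathbf 1_{B=P},\qquad|\dot X|\le Ct^{-1/6}\|w\|.
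\end{equation}
\end{lemma}

\begin{proof}
The bound on $\dot X$ follows from $\|P_x\|\le Ct^{-7/6}$.

Extend $w$ affinely outside $|y|\le\ell$, and put
\[
N^2=\|w_{xx}\|^2+(\delta^{-3}w^2+\delta^{-1}w_x^2)\big|_{y=0}.
\]
Taylor's formula gives $|w|\le C(\delta+|y|)^{3/2}N$. So the tails and the cutoff cause only exponentially small errors relative to $N$, and $|\int\mathcal Rw|\le Ct^{-7/6}N$. Let $I=\int P_xw$. Since $\int w=0$ over a period, rescaling Lemma~\ref{coer} gives
\[
\|w_{xx}\|^2+\tfrac12\int P_xw^2+2\delta^3I^2\ge cN^2+\frac{\|w\|^2}{2t}.
\]
The energy identity is
\[
\tfrac12\tfrac d{dt}\|w\|^2=-\|w_{xx}\|^2+\|w_x\|^2-\tfrac12\int B_xw^2+\dot X\int B_xw-\mathbf 1_{B=P}\int\mathcal Rw.
\]
In it we use
\begin{align*}
\dot X\int B_xw&\le-2\delta^3I^2+2\delta^3\|B-P\|^2\|w_x\|^2,\\
\Bigl|\int(B-P)_xw^2\Bigr|&\le C\|B-P\|\,\|w\|^{5/4}\|w_{xx}\|^{3/4},
\end{align*}
together with $\|w_x\|^2\le\|w\|\|w_{xx}\|$. By Young's inequality, the error terms are bounded by a small multiple of $N^2$ plus $Ct^{-68/75}\|w\|^2+Ct^{-7/3}\mathbf 1_{B=P}$. For small $t$, the term $\|w\|^2/(2t)$ absorbs $Ct^{-68/75}\|w\|^2$.
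\end{proof}

\section{The spreading ramp}\label{ramp}

Normalize so that $m=0$, $x_*=0$, $U_0'(0)=1$ and $\Phi(0)=0$. Start the clock at $t=\tau$, so that $u(\cdot,\tau)=U_0/\tau$. The potential $h$ is defined by
\begin{equation}\label{hj}
h_x=u,\qquad h_t+\tfrac12u^2+u_x+u_{xxx}=0,\qquad h(\cdot,\tau)=\Phi/\tau.
\end{equation}

We say that a statement holds \emph{at intermediate times} if it holds for $\tau^\gamma\le t\le t_*$, for some $\gamma,t_*>0$ independent of $\tau$. We decrease $\gamma$ and $t_*$ as needed, finitely many times.

\paragraph{Amplitude bounds.}
The energy estimate for $t\le2\tau$, and \eqref{ikx} afterwards, give $\|u(t)\|\le C/t$ on $[\tau,1]$.

Let $0\le\alpha<1/3$. Suppose that, on $[t/2,t]$, $u$ is the sum of a function bounded by $C/t$ and a function with squared $L^2$ norm at most $CH$, where $H=t^{\alpha-2}$. The kernel $K_s$ of $e^{-s(\partial^2+\partial^4)}$ satisfies, for $s\le1$,
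\[
\|K_s\|_{L^1}\le C,\quad\|K_s\|\le Cs^{-1/8},\quad\|K_s'\|_{L^1}\le Cs^{-1/4},\quad\|K_s'\|_\infty\le Cs^{-1/2}.
\]
Duhamel's formula over a time $s=H^{-4/5}$ then gives
\begin{equation}\label{sup}
\|u(t)\|_\infty\le C\bigl(t^{-1}+s^{-1/8}H^{1/2}+s^{3/4}t^{-2}+s^{1/2}H\bigr)\le Ct^{-1-(1-3\alpha)/5}.
\end{equation}
Taking $\alpha=0$, and starting from time $\tau$ if $t-s<\tau$, we obtain
\begin{equation}\label{crude}
\|u(t)\|_\infty\le Ct^{-6/5}\qquad(\tau\le t\le t_*).
\end{equation}

\paragraph{An exact ramp.}
Fix a small $a>0$. Let $W_0$ be the periodic function obtained from $U_0(y)-y$ by a cutoff that equals $1$ on $[-a,a]$ and vanishes outside $[-2a,2a]$. We choose $a$ so that $\|W_0'\|_\infty\le1/101$ and $\Phi\ge a^2/3$ for $0.9a\le|x|\le\ell$. The function
\[
\bar u(x,t)=\frac{x+W(y,s)}t,\qquad y=\frac{\tau x}t,\quad s=1-\frac\tau t,
\]
solves the KSE for $\tau\le t\le1$, provided that
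\[
W_s+WW_y+\tau W_{yy}+\tau(1-s)^2W_{yyyy}=0\qquad(0\le s\le1-\tau).
\]
Take $W(\cdot,0)=W_0$, so that $\bar u=u$ at time $\tau$ for $|x|\le a$.

The inviscid solution $W^0$ is smooth for $0\le s\le1$, with $|W^0_y|\le1/100$. Its expansion at the origin is
\[
W^0=q_2y^2+(q_3-2sq_2^2)y^3+(q_4-5sq_2q_3+5s^2q_2^3)y^4+O(y^5).
\]
For $k\ge2$, the norm $n=\|W-W^0\|_{H^k}$ satisfies
\[
n'\le C(1+n)n+\frac{\tau n}{4(1-s)^2}+C\tau.
\]
Since $\int_0^{1-\tau}\tau(1-s)^{-2}ds\le1$, we get $n\le C\tau$. In particular,
\[
W_s(0,s)=-\tau\bigl[W^0_{yy}+(1-s)^2W^0_{yyyy}\bigr](0,s)+O(\tau^2).
\]
The integral of the bracket over $[0,1]$ is $\xi/\tau$. Therefore, for $|x|\le\ell$,
\begin{equation}\label{ubar}
\begin{gathered}
|t\bar u-x|\le\frac{\tau|x|}{100t}+C\tau,\qquad|t\bar u-x+\xi|\le\frac{C\tau^2}{t^2},\\
|\partial_x^k\bar u|+t|\bar u_t|\le\frac{C_k}t.
\end{gathered}
\end{equation}

\paragraph{The ramp fills the circle.}
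The main estimate measures $u-\bar u$ with a weight that is exponential in the potential of $u$ itself. The interplay of potential and energy comes from \cite{DOW,GO}. Weights built from the potential are also used in \cite{LKQZ}, for the linearized equation.

\begin{proposition}\label{loc}
Suppose that $\|u(t)\|_\infty\le Ct^{-1-\mu}$ at intermediate times, where $0<\mu\le1/5$. Let $1/20\le\alpha<(1-4\mu)/3$. Then there is $\kappa=\kappa(\alpha,\mu)\in(0,1/40]$ such that, at intermediate times,
\begin{equation}\label{outer}
\|u-\bar u\|_{L^2(|x|\le\ell-t^\alpha)}\le\exp(-t^{-\kappa}).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\kappa\le1/40$ with $3\alpha+4\mu+7\kappa\le1$. Fix a small target time $t_f\ge\tau^{1/40}$ such that the hypothesis holds on $[t_f^{40},t_f]$. Constants will not depend on $t_f$. For $\tau\le t\le t_f$, set
\begin{gather*}
\omega=t_f^{-\alpha-2\kappa}(t_f/t)^{1/20},\qquad\lambda=t\omega,\qquad r=t^{-\kappa}/\omega,\\
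R=\min\{\ell,\,a(t/\tau)^{1/20}\},\qquad M=1+t\|u\|_\infty.
\end{gather*}
Then
\begin{equation}\label{adm}
\omega\ge t^{-1/20},\qquad\omega^3M^4\le Ct^{\kappa-1}.
\end{equation}
For $t\ge t_f^{40}$, the second bound follows from the hypothesis and $\omega\le t^{-\alpha-2\kappa}$. For $t\le t_f^{40}$, it follows from \eqref{crude} and $\omega\le t^{-7/120}$. Consequently $\omega\le Ct^{-1/3}$ and $r^{-3}\le Ct^{4\kappa-1}$. Also, $r$ is small and increasing in $t$.

Let $\chi$ increase smoothly from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. For $|x|\le\ell$, define
\begin{gather*}
\chi_1=\chi\Bigl(\frac{R-|x|}r-1\Bigr),\qquad\chi_2=\chi\Bigl(\frac{R-|x|}r\Bigr),\\
u_1=\chi_1\bar u,\qquad u_2=(\chi_1-\tfrac12\chi_2)\frac xt,\qquad h_2=\int_0^xu_2,\\
w=u-u_1,\qquad\beta=u_1-u_2=\frac{\chi_2x/2+\chi_1(t\bar u-x)}t.
\end{gather*}
All of these are smooth on the circle. The residual $\mathcal E$ of $u_1$ in the KSE is supported in $Z=\{R-2r\le|x|\le R-r\}$, and $|\mathcal E|\le C/(t^2r)$.

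Let $\langle h\rangle=\int\varrho(y)h(t^{1/4}y,t)\,dy$, where $\varrho$ is a smooth probability density supported in $[-1,1]$. Using \eqref{hj} and \eqref{crude}, and dropping the term $-u^2/2$, we have $\langle h\rangle'\le Ct^{-39/20}$. Finally, put
\[
F=\exp\bigl(-\lambda(h-\langle h\rangle-h_2)\bigr),\qquad J=\int Fw^2.
\]

\emph{Step 1: $J$ controls the weight.} Let $f=\sqrt F$ and $\theta=\lambda\int_0^x\beta$. Choose $|x_0|\le t^{1/4}$ with $h(x_0)=\langle h\rangle$. Since $f_x=-\frac\lambda2(w+\beta)f$,
\begin{equation}\label{duh}
f(x)=Ke^{-\theta(x)/2}-\frac\lambda2\int_{x_0}^xe^{(\theta(y)-\theta(x))/2}(wf)(y)\,dy,
\end{equation}
where $K=f(x_0)e^{\theta(x_0)/2}$.

On $|x|\le t^{1/4}$, both $\theta$ and $\lambda h_2$ are $O(\omega t^{1/2})$, which is small. Thus $K$ is close to $1$. Outside that interval, $x\beta\ge0$ by \eqref{ubar}. So \eqref{duh} gives $F\le C$ as long as $J\le1$.

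If $x\in Z$ and $y$ lies between $x_0$ and $x$, then $\theta(x)-\theta(y)\ge c\,\omega|x-y|$. Young's convolution inequality in \eqref{duh} gives
\begin{equation}\label{hardy}
\|f\|_{L^2(Z)}\le Ce^{-E/2}+CtJ^{1/2},\qquad E=\min_Z\theta\ge c\,\omega.
\end{equation}
For $t\ge\tau^{1/2}$ we have $R=\ell$, and \eqref{ubar} gives more precisely
\begin{equation}\label{theta}
\theta=\omega\bigl(x^2/4+O(r)\bigr)\qquad(|x|\le\ell-r).
\end{equation}

\emph{Step 2: evolution of $J$.} Put $\sigma=-\partial_th_2-u_2^2/2$. We use \eqref{hj}, the relation $F_x=-\lambda(w+\beta)F$, and
\[
(w^2)_t+\bigl(u_1w^2+\tfrac23w^3\bigr)_x=-u_{1,x}w^2-2w(\mathcal E+w_{xx}+w_{xxxx}).
\]
The transport terms contribute $\lambda Fw^2$ times
\[
\tfrac12(u^2-u_2^2)-\sigma-(w+\beta)(u_1+\tfrac23w)=\tfrac16\beta^2-\sigma-\tfrac16(w+2\beta)^2.
\]
Dropping the last square, we find
\begin{align*}
J'\le{}&\int Fw^2\Bigl\{\lambda\Bigl[\frac{\beta^2}6-\sigma+\langle h\rangle'+u_{1,x}+u_{1,xxx}\Bigr]+\frac{\lambda'}\lambda\log F-u_{1,x}\Bigr\}\\
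&-2\int Fw\mathcal E+\mathcal D,
\end{align*}
where
\[
\mathcal D=\int F\bigl[\lambda w^2(w_x+w_{xxx})-2w(w_{xx}+w_{xxxx})\bigr].
\]

For $|x|\le R-2r$ we have $t^2\sigma=x^2/8$ and $t|\beta|\le0.51|x|+C\tau$. Hence $\beta^2/6-\sigma\le C$ there. Elsewhere,
\[
th_2=R^2/4+O(r),\qquad t|u_2|\le R/2,\qquad0\le t\dot R\le R/20.
\]
Differentiating the cutoffs therefore gives
\[
t^2\sigma\ge\frac{R^2}4-t\dot RR-\frac{R^2}8-Cr\ge\frac{3R^2}{40}-Cr>\frac{R^2}{20}\ge\frac{t^2\beta^2}6.
\]
Moreover, $|\partial_x^ku_1|\le Cr^{-k}/t$ and $\lambda'/\lambda=19/(20t)$. So, while $J\le1$, the expression in braces is at most $C/(tr)=Ct^{\kappa-1}\omega$.

To bound $\mathcal D$, let $\Lambda=C\omega M$, with $C$ large enough that $\lambda(|w|+|\beta|)\le\Lambda$ and $\lambda|\beta_x|\le\Lambda^2$. Then
\[
|F_x|\le\Lambda F,\qquad|F_{xx}w|\le CF(\Lambda^2|w|+\Lambda|w_x|).
\]
Integration by parts yields
\begin{align*}
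\mathcal D&\le-2\int Fw_{xx}^2+C\int F|w_{xx}|(\Lambda|w_x|+\Lambda^2|w|)+\Lambda\int F|ww_x|,\\
\int Fw_x^2&\le2\int F|ww_{xx}|+\Lambda^2J.
\end{align*}
By Young's inequality and \eqref{adm}, $\mathcal D\le C\Lambda^4J\le Ct^{\kappa-1}\omega J$. We estimate the term containing $\mathcal E$ by \eqref{hardy}. Altogether, while $J\le1$,
\begin{equation}\label{ode}
J'\le Ct^{\kappa-1}\omega\,\bigl(J+t^{-2}e^{-E}\bigr).
\end{equation}

\emph{Step 3: integration.} At $t=\tau$, the function $w$ vanishes for $|x|\le a-2r$. Elsewhere $\Phi\ge a^2/3$ and $\tau h_2\le a^2/4$. Thus $J(\tau)\le C\tau^{-2}e^{-c\omega(\tau)}$.

Put $G(s,t)=Ct^\kappa(\omega(s)-\omega(t))$, which bounds the integral over $[s,t]$ of the growth rate in \eqref{ode}. Then
\[
J(t)\le e^{G(\tau,t)}J(\tau)+C\int_\tau^ts^{-4}e^{G(s,t)-E(s)}ds.
\]
We have $E(s)\ge c\omega(s)$ and $\omega(s)\ge s^{-1/20}$, and $t_f$ is small. So the integrand is at most $e^{-c'\omega(s)}$, and the first term is at most $e^{-c'\omega(\tau)}$. It follows by continuity that $J<1$ on all of $[\tau,t_f]$.

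Now take $t=t_f$. Since $\omega(\tau^{1/2})\ge\tau^{-1/80}\omega(t_f)$, the first term and the times $s\le\tau^{1/2}$ contribute at most $Ce^{-\ell^2\omega(t_f)}$. For $s\ge\tau^{1/2}$, \eqref{theta} gives $E(s)\ge\omega(s)(\ell^2/4-Cr(t_f))$. Also,
\[
(t_f/s)^4\le\exp\bigl(80(\omega(s)-\omega(t_f))/\omega(t_f)\bigr).
\]
The integrand is therefore at most $t_f^{-4}\exp\bigl(-\omega(t_f)(\ell^2/4-Cr(t_f))\bigr)$, and
\[
J(t_f)\le\exp\bigl(-\ell^2\omega(t_f)/4+Ct_f^{-\kappa}\bigr).
\]

\emph{Step 4: removing the weight.} At time $t_f$, let $Y=\{|x|\le\ell-t_f^\alpha\}$ and $g=e^{\theta/2}f$. Since $r(t_f)=t_f^{\alpha+\kappa}$, on $Y$ we have $w=u-\bar u$ and, by \eqref{theta},
\[
\theta\le\ell^2\omega(t_f)/4-ct_f^{-2\kappa}.
\]
Hence $\int_Yg^2w^2\le\exp(-c't_f^{-2\kappa})$. Because $g_x=-\frac\lambda2wg$ and $g(x_0)=K$, this forces $g\ge1/2$ on $Y$. Estimate \eqref{outer} follows.
\end{proof}

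\paragraph{Narrowing the shock region.}
We show that \eqref{outer} improves the amplitude bound from which it was derived.

Let $t$ be an intermediate time. Take a cutoff $\zeta$ equal to $1$ for $|x|\ge\ell-t^\alpha$ and to $0$ for $|x|\le\ell-2t^\alpha$. By \eqref{hj},
\[
\frac12\int_{t/4}^{t/2}\!\!\int\zeta u^2=-\Bigl[\int\zeta h\Bigr]_{t/4}^{t/2}+\int_{t/4}^{t/2}\!\!\int(\zeta_x+\zeta_{xxx})u\le Ct^{\alpha-1}.
\]
For the first term on the right, the bound $\|u\|\le C/t$ shows that the oscillation of $h$ in space and time is at most $C/t$. For the second, we used \eqref{outer} on the support of $\zeta_x$, and $\alpha<1/3$. Together with \eqref{ubar} and \eqref{outer}, this gives a time $s_0\in[t/4,t/2]$ at which
\begin{equation}\label{inner}
\|u(s_0)-P(s_0)\|^2\le Ct^{\alpha-2}.
\end{equation}
By Lemma~\ref{contr}, this bound persists on $[s_0,t]$, up to a translation. Then \eqref{sup} gives the hypothesis of Proposition~\ref{loc} with the new exponent $\mu=(1-3\alpha)/5$.

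Start from $\mu=1/5$, which \eqref{crude} allows, and take $\alpha=(1-4.2\mu)/3$ at each step. Each step multiplies $\mu$ by $0.84$. After finitely many steps we conclude that \eqref{outer} and \eqref{inner} hold at intermediate times with $\alpha=3/10$ and an absolute constant $\kappa$.

\section{Convergence to a single trajectory}\label{conv}

The exponent $3/10$ exceeds $1/4$. The remaining perturbation is thus confined to a region so narrow that the fourth-order dissipation removes it in a time much shorter than $t$.

\begin{lemma}\label{relax}
Let $B$ be as in Lemma~\ref{contr}, and suppose that for small $t$
\begin{equation}\label{Bout}
\|B-x/t\|_{L^2(|x|\le\ell-t^{3/10})}\le\exp(-t^{-\kappa}).
\end{equation}
For an intermediate time $t$, start the shift of Lemma~\ref{contr} from $X(s_0)=0$, with $s_0$ as in \eqref{inner}. Then
\[
\|w(t)\|+|X(t)-\xi|\le Ce_0+Ct^{-17/30}\mathbf 1_{B=P},\qquad e_0=\tau^2t^{-3}+\exp(-t^{-\kappa}).
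\]
\end{lemma}

\begin{proof}
By \eqref{inner} and \eqref{con}, $\|w(s)\|^2\le Ct^{-17/10}$ on $[s_0,t]$.

We first bound $X$, taking its representative in $[-\ell,\ell]$. If $|X|>2t^{3/10}$, then $u(\cdot+X)$ and $B$ lie on different teeth over an interval of length $|X|-2t^{3/10}$. By \eqref{ubar}, \eqref{outer} and \eqref{Bout}, $w$ is there within $O(1)$ in $L^2$ of a constant of modulus at least $\ell/t$. The bound on $\|w\|$ therefore gives $|X|\le Ct^{3/10}$.

The same three estimates now show that
\begin{equation}\label{flat}
\bigl\|w-(X-\xi)/s\bigr\|_{L^2(|x|\le\ell-Ct^{3/10})}\le Ce_0.
\end{equation}
If $I'\subset I$ are intervals of comparable length, then
\[
\|g\|_{L^2(I)}\le C|I|^2\|g''\|_{L^2(I)}+C\|g\|_{L^2(I')}.
\]
Apply this to $g=w-(X-\xi)/s$ on an interval of length $O(t^{3/10})$ around the shock, with $I'$ inside the region of \eqref{flat}. Since $w$ has mean zero,
\[
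\|w\|\le\|w-(X-\xi)/s\|\le Ct^{3/5}\|w_{xx}\|+Ce_0.
\]
Inserting this in \eqref{con} gives
\[
\frac d{ds}\|w\|^2\le-ct^{-6/5}\|w\|^2+Ct^{-6/5}e_0^2+Ct^{-7/3}\mathbf 1_{B=P}.
\]
Over $[s_0,t]$ the initial value is damped by a factor $\exp(-ct^{-1/5})$. This proves the bound on $w(t)$. The bound on $X(t)-\xi$ then follows from \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
To construct $V$, take $U_0=(\ell/\pi)\sin(\pi x/\ell)$. The solution is odd and $P_x$ is even, so $X\equiv0$. Since $P$ satisfies \eqref{Bout}, Lemma~\ref{relax} gives $\|u-P\|\le Ct^{-17/30}$ at intermediate times.

By \eqref{ikx} and parabolic smoothing, these solutions are bounded in every $H^k$ for $t\ge t_0$, uniformly as $\tau\to0$. A subsequence converges to a smooth odd solution $V$ on $t>0$. The estimates pass to the limit. Thus, for small $t$, $\|V-P\|\le Ct^{-17/30}$, and $V$ satisfies \eqref{Bout}. In particular, (a) holds.

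Now let $U_0$ be any generic shape. Apply Lemma~\ref{relax} with $B=V$ at the time $t_1=(2\log(1/\tau))^{-1/\kappa}$, which is intermediate for small $\tau$. With $p=3/\kappa$, we obtain
\[
\|w(t_1)\|+|X(t_1)-\xi|\le C\tau^2\log^p(1/\tau).
\]
By \eqref{con}, $\|w\|$ does not increase on $[t_1,t_*]$. The same bound also persists for $X-\xi$, because $t^{-1/6}$ is integrable. Hence, at each fixed $t\in(0,t_*]$,
\[
\|u(\cdot+\xi,t)-V(t)\|\le\|w(t)\|+\|V_x(t)\|\,|X(t)-\xi|\le C\tau^2\log^p(1/\tau).
\]
From then on, the difference $d=u(\cdot+\xi)-V$ satisfies
\[
\frac d{dt}\|d\|^2\le\bigl(\tfrac12+\|V_x\|_\infty\bigr)\|d\|^2,
\]
and $\|V_x\|_\infty$ is bounded for $t\ge1$. This gives the factor $e^{\Gamma t}$.

Finally, $d$ solves a linear parabolic equation whose coefficients are bounded with all derivatives for $t\ge t_0/2$. Smoothing upgrades the $L^2$ bound to $H^k$. Since $u(\cdot,t+\tau)=v_\eta(\cdot,t)$, this is \eqref{est}.
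\end{proof}

\section{Coexisting attractors and periodic orbits}

Theorem~\ref{main} and \eqref{gal} give the energy at any fixed $t>0$:
\[
\|u_\eta(t)\|^2=L\eta^2m^2+\|V(t+\tau)\|^2+O(\eta^{-2}\log^p\eta).
\]
They also show that amplification creates a symmetry that the data did not have. Since $V$ is odd, $v_\eta$ is odd about $x_*+\xi$ up to an error $o(1/\eta)$, uniformly for $1\le t\le(2\Gamma)^{-1}\log\eta$.

For the long-time behavior, let an \emph{attractor} mean a compact set of mean-zero states that is invariant under the flow and under translations, and whose basin is open in $L^2$.

\begin{corollary}
Let $\mathcal A$ be an attractor with basin $\mathcal B$, and let $U_0$ be generic.
\begin{enumerate}
\item[(i)] If $V(1)\in\mathcal B$, then $v_\eta(t)\to\mathcal A$ for every large $\eta$. If $V(1)\notin\overline{\mathcal B}$, then for every large $\eta$ the solution $v_\eta$ does not converge to $\mathcal A$.
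\item[(ii)] Suppose that $V(1)\in\mathcal B$, and that $\mathcal A$ consists of the translates of a traveling wave $g$ of minimal period $L/n$. Then the wave has zero speed. If $m\ne0$, then for every large $\eta$ the solution $u_\eta$ approaches a periodic orbit with period $T$ and energy $\varepsilon$ given by
\[
T=\frac{L\|U_0\|}{n|m|}\,\frac1{\varepsilon_0},\qquad\varepsilon^2=\frac{Lm^2}{\|U_0\|^2}\,\varepsilon_0^2+\|g\|^2.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{est}, a translate of $v_\eta(1)$ tends to $V(1)$ as $\eta\to\infty$. The set $\mathcal B$ and the complement of its closure are open and invariant under translations. This proves (i).

In (ii), the odd solution $V$ accumulates on $\mathcal A$, so some translate of $g$ is odd. The solution starting there remains odd, which is impossible for a nonconstant wave of nonzero speed. By \eqref{gal}, $u_\eta$ approaches the orbit of $\eta m+g(x-\eta mt)$. Its period is $L/(n\eta|m|)$, and $\varepsilon_0=\eta\|U_0\|$.
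\end{proof}

The two formulas have the forms observed in \cite{Bar}. The integer $n$ and the profile $g$ are the same for all generic shapes and all large $\eta$.

\section*{Conclusions}

The layers produced by amplification are labeled by the conserved mean and related by Galilean boosts. Translational symmetry alone does not create them, since it is still present when $m=0$. Within the layers, strong amplification does not explore the coexisting attractors. For every $L$ and $\nu$ it sends all generic shapes toward one trajectory $V$. The shape survives at order $1/\eta$ only through the delay and displacement \eqref{delay}.

The theorem is asymptotic, with no explicit threshold for $\eta$. We therefore do not claim that the amplitudes used in \cite{Bar} lie in its range. It also does not say which attractor $V$ approaches at given parameters, or exclude that $V$ lies on a basin boundary. At each $(L,\nu)$, these are now questions about a single odd solution. Shapes whose primitive has several minimizers not related by a period remain open.

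\end{document}
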